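\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\begin{document}

\begin{center}
{\Large\bf A short proof of the vertex operator realization\\[1mm]
of twisted $\Gamma$-Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\noindent\textbf{Abstract.} Let $\Gamma$ be a free abelian subgroup of
$\C^*$, $Q$ an even sublattice of $\Z^N$, and $\nu$ an isometry of $\Z^N$
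preserving $Q$. Chen, Tan and Wang attached a twisted $\Gamma$-Lie algebra
to these data and represented it by vertex operators on a generalized Fock
space. We give a short self-contained proof of their theorem, including the
irreducibility criterion. We compute one residue at a simple pole, and obtain
every commutator from it by symmetry and one passage to the limit. As an
application, the theorem extends to many groups $\Gamma$ with torsion.

\section{Introduction}

The basic representations of affine Lie algebras can be written down with
vertex operators, in the principal picture \cite{LW} or in the homogeneous
picture \cite{FK,S}. Chen, Tan and Wang \cite{CTW} found one construction
that contains the following later developments.

\begin{itemize}
\item \textbf{Twisted affine Lie algebras.} Lepowsky \cite{L} and Kac and
Peterson \cite{KP} twisted the vertex operators by an isometry of the
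lattice. The construction of \cite{CTW} covers the sublattices of $\Z^N$.

\item \textbf{Lie algebras over quantum tori.} The trigonometric Lie algebras
were realized in \cite{GL}, and extended affine Lie algebras of type $A$ in
\cite{BS,G1,G2,BGT}. Here the operators depend on two points $z$ and $cz$.

\item \textbf{Unitary and $BC$-graded Lie algebras.} These are fixed-point
subalgebras of matrix algebras over quantum tori. See \cite{CGJT} and
\cite[Section 6]{CTW}.
\end{itemize}

The data are as follows. Let $P=\Z^N$, with orthonormal basis
$\epsilon_1,\dots,\epsilon_N$, and let $(Q,\nu,m,\Gamma)$ satisfy:

\vspace{2mm}
(A1). $\Gamma$ is a free abelian subgroup of $\C^*$.

(A2). $Q$ is an even sublattice of $P$.

(A3). $\nu$ is an isometry of $P$ with $\nu Q=Q$.

(A4). $m\ge1$ is an integer with $\nu^m=\mathrm{Id}$.

(A5). For even $m$, the integer $\la\alpha,\nu^{m/2}\alpha\ra$ is even
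whenever $\alpha\in Q$.
\vspace{2mm}

The main theorem of \cite{CTW} (Theorem 5.2 there, Theorem \ref{thm:main}
below) says that certain operators $Y_{a,b}(c,z)$, $c\in\Gamma$, represent a
Lie algebra $\widehat\G(Q,\nu,m,\Gamma)$, and decides when the representation
is irreducible. The only earlier proof we know in this generality is the
original one. It establishes a combinatorial identity for products with
simple and double poles, splits the commutator of $Y_{a,b}(c_1,z_1)$ and
$Y_{a',b'}(c_2,z_2)$ into seven cases, and matches the constants pole by pole.
The case $c_1=c_2=1$ rests on \cite{L}, and the argument for irreducibility is
omitted.

Our proof has three steps. First, we normalize a multi-point operator $\Phi$
so that it absorbs all the constants and obeys three simple rules. Second, for
$c_1,c_2$ in general position the product of two vertex operators has $4m$
possible poles, all simple. Symmetry reduces them to a single pole, whose
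residue is given by one of the rules. Third, we let $c_1,c_2$ tend to elements
of $\Gamma$. Only a scalar term is discontinuous, and its jump is the central
term of the bracket. No double pole is ever expanded, and no result of
\cite{CTW} or \cite{L} is used in the proof.

The ingredients have precedents. The definitions in Sections 2 and 3 are those
of \cite{CTW}, which builds on \cite{L}. Reading a commutator as the difference
of two expansions of a rational function is standard \cite{FLM}. Two-point
vertex operators go back to \cite{DJKM}. The operator $\Phi$ imitates a
product of twisted fermions, as in \cite{KL}, although single fermions need
not act on our Fock space and we do not construct them. The closest precedent
for the third step is \cite[Section 2]{CGJT}, where $\nu=-\mathrm{Id}$; see
also \cite{BGT}. It is observed in \cite{CGJT} that the Heisenberg field is a
limit of two-point operators, and that the derivative of the delta function is
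a limit of difference quotients, but the commutators are computed case by
case. What we add is the normalization of $\Phi$ for arbitrary $(Q,\nu,m)$,
and the combination of symmetry and limit that replaces the case analysis. A
different approach to Lie algebras of this kind, through quasi modules for
vertex algebras, is developed in \cite{Li,LTW}. We do not need that theory.

Sections 2 and 3 define the Lie algebra and the operators. Section 4 gives the
three rules for $\Phi$. The theorem is stated and proved in Section 5, and its
hypotheses are weakened in Section 6.

\vspace{2mm}
\textbf{Conventions and notations:}

1. We fix a primitive $m$-th root of unity $\omega$, and write $\Z_m=\Z/m\Z$
and $\delta(z)=\sum_{n\in\Z}z^n$.

2. The letters $a,b,a',b'$ denote elements of
$\mathcal B=\{\pm\epsilon_1,\dots,\pm\epsilon_N\}$, a set permuted by $\nu$.
The index $\pm i$ of \cite{CTW} is our $\pm\epsilon_i$.

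3. For $\alpha\in P$ put $\bar\alpha=\sum_{p\in\Z_m}\nu^p\alpha$. Pairing $p$
with $-p$ and using (A2) and (A5), we see that $\la\alpha,\bar\alpha\ra$ is
even for $\alpha\in Q$.

4. Let $\Omega$ be the group of nonzero complex numbers $c$ equipped with a
square root $c^{1/2}$. Square roots multiply, and $c\mapsto c^{1/2}$ identifies
$\Omega$ with $\C^*$ as a topological group. As in \cite{CTW}, we embed
$\Gamma$ in $\Omega$ by choosing square roots of free generators.

5. We call $c\in\Omega$ \emph{regular} if $c^m\ne1$ as a complex number.
Let $\Omega_0$ consist of the regular elements and the identity $1$. By (A1),
$\Gamma\subset\Omega_0$.

\section{The twisted $\Gamma$-Lie algebra}

\subsection{An involutive algebra attached to the lattice}
Fix a normalized $2$-cocycle $\varepsilon_C$ on $Q$ with
\[
\varepsilon_C(\alpha,\beta)/\varepsilon_C(\beta,\alpha)
=\prod_{p\in\Z_m}(-\omega^{-p})^{\la\alpha,\nu^p\beta\ra}.
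\]
The twisted group algebra $\C[Q,\varepsilon_C]$ has basis $e_\alpha$,
$\alpha\in Q$, and product
$e_\alpha e_\beta=\varepsilon_C(\alpha,\beta)e_{\alpha+\beta}$. Fix an
automorphism $\hat\nu$ of it with $\hat\nu^m=\mathrm{Id}$ and
$\hat\nu(e_\alpha)=\eta(\alpha)e_{\nu\alpha}$, where $\eta(\alpha)\in\C^*$. Put
\[
\varepsilon'(\alpha,\beta)=\prod_{-m/2<p<0}(-\omega^p)^{\la\alpha,\nu^p\beta\ra},
\qquad \varepsilon=\varepsilon'\varepsilon_C .
\]
The function $\varepsilon'$ is bimultiplicative and $\nu$-invariant, and
$\varepsilon'(\alpha,\beta)/\varepsilon'(\beta,\alpha)$ is the same product
taken over $0<|p|<m/2$. Since $-\omega^{m/2}=1$ for even $m$, the $2$-cocycle
$\varepsilon$ satisfies
\begin{equation}\label{eq:eps}
\varepsilon(\alpha,\beta)=(-1)^{\la\alpha,\beta\ra}\varepsilon(\beta,\alpha).
\end{equation}

Let $\mathcal J=\{(a,b)\in\mathcal B^2\mid a-b\in Q\}$. The associative
algebra $\G$ has basis $e_{a,b}$, $(a,b)\in\mathcal J$, and product
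\[
e_{a,b}\,e_{a',b'}=\delta_{b,a'}\,\varepsilon(a-b,a'-b')\,e_{a,b'}.
\]
Define linear maps by
\[
\tau(e_{a,b})=-(-1)^{\la a,b\ra}e_{-b,-a},\quad
\theta(e_{a,b})=\eta(a-b)e_{\nu a,\nu b},\quad
\tr(e_{a,b})=\delta_{a,b}.
\]
By \eqref{eq:eps}, $\tau$ is an anti-involution and $\tr(xx')=\tr(x'x)$. By
the properties of $\hat\nu$ and the invariance of $\varepsilon'$, the map
$\theta$ is an automorphism with $\theta^m=\mathrm{Id}$. The maps $\theta$ and
$\tau$ commute and preserve $\tr$. We write
$x_{(n)}=m^{-1}\sum_{p\in\Z_m}\omega^{-np}\theta^px$ for the projection of $x$
to the $\omega^n$-eigenspace $\G_{(n)}$ of $\theta$.

\subsection{The Lie algebra}
Let $A=\bigoplus_{(c,n)\in\Omega\times\Z}\G_{(n)}$, and let $x(c,n)$ denote
$x_{(n)}$ placed in the summand $(c,n)$. For $u=x(c_1,n)$ and $v=x'(c_2,l)$,
with $x\in\G_{(n)}$ and $x'\in\G_{(l)}$, define
\begin{equation}\label{eq:A}
\begin{gathered}
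uv=c_1^l\,(xx')(c_1c_2,n+l),\qquad u^*=c_1^{-n}(\tau x)(c_1^{-1},n),\\
\psi(u,v)=\frac n{2m}\,\delta_{n+l,0}\,\delta_{c_1c_2,1}\,c_1^l\tr(xx').
\end{gathered}
\end{equation}
Then $A$ is an associative algebra with anti-involution $*$, and $\psi$ is a
$2$-cocycle for its commutator bracket, with $\psi(u^*,v^*)=\psi(u,v)$.

Let $A_\Gamma$ be the span of the $x(c,n)$ with $c\in\Gamma$, and put
$\tilde u=u-u^*$. The \emph{twisted $\Gamma$-Lie algebra} is the central
extension by $\psi$ of the Lie algebra of skew elements of $A_\Gamma$:
\[
\widehat\G=\widehat\G(Q,\nu,m,\Gamma)
=\{\tilde u\mid u\in A_\Gamma\}\oplus\C\mathbf c .
\]
Since $\tilde v^*=-\tilde v$, its bracket can be written
\begin{equation}\label{eq:bracket}
[\tilde u,\tilde v]_{\widehat\G}
=\widetilde{[u,\tilde v]}+2\psi(u,\tilde v)\,\mathbf c,
\end{equation}
where the bracket on the right is the commutator in $A$.

For $x\in\G$ put $x[c,z]=\sum_nx(c,n)z^{-n}$. For arbitrary $x,x'\in\G$ we
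have $x_{(n)}x'_{(l)}=(xx'_{(l)})_{(n+l)}$, so \eqref{eq:A} gives
\begin{align}
x[c,z]^*&=(\tau x)[c^{-1},cz],\label{eq:star}\\
x[c_1,z_1]\,x'[c_2,z_2]&=\frac1m\sum_{r\in\Z_m}
\bigl(x\,\theta^r(x')\bigr)[c_1c_2,z_1]\;
\delta\Bigl(\frac{\omega^rz_2}{c_1z_1}\Bigr).\label{eq:prod}
\end{align}

\section{The Fock space and the vertex operators}

Let $\HH=P\otimes\C$. For $h\in\HH$ let
$h_{(n)}=m^{-1}\sum_{p\in\Z_m}\omega^{-np}\nu^ph$ be its projection to the
$\omega^n$-eigenspace $\HH_{(n)}$ of $\nu$. The twisted Heisenberg algebra has
generators $h(n)$, $n\ne0$, depending linearly on $h_{(n)}$, with
\[
[h(n),h'(l)]=\frac nm\,\delta_{n+l,0}\,\la h_{(n)},h'_{(l)}\ra .
\]
It acts on the polynomial algebra $S$ generated by the $h(-n)$, $n>0$. Giving
$h(-n)$ degree $n$, we get $S=\bigoplus_{d\ge0}S_d$ with $\dim S_d<\infty$.

Let $T$ be a $\C[Q,\varepsilon_C]$-module on which $\HH_{(0)}$ also acts. We
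assume that $T$ is the direct sum of weight spaces $T_\mu$, with
$\mu\in\{\gamma_{(0)}\mid\gamma\in Q\}$, where $h\in\HH_{(0)}$ acts on $T_\mu$
by $\la h,\mu\ra$. Thus $\bar\alpha$ has integer eigenvalues for every
$\alpha\in P$. We also assume that, on $T$ and for $\alpha\in Q$,
\begin{equation}\label{eq:T}
e_\alpha T_\mu\subset T_{\mu+\alpha_{(0)}},\qquad
\hat\nu(e_\alpha)=e_\alpha\,\omega^{-\bar\alpha-\la\alpha,\bar\alpha\ra/2}.
\end{equation}
A \emph{submodule} of $T$ is a subspace stable under both actions.

The \emph{generalized Fock space} is $V_T=T\otimes S$. Let $h(0)$ act on it as
$h_{(0)}$, and put
\[
h(z)=\sum_{n\in\Z}h(n)z^{-n},\qquad
E^\pm(h,z)=\exp\Bigl(-m\sum_{\pm n>0}\frac{h(n)}nz^{-n}\Bigr).
\]
For $\alpha,\beta\in P$ and $\gamma\in Q$ we have
\begin{equation}\label{eq:reorder}
\begin{gathered}
z^{\bar\alpha}e_\gamma=e_\gamma z^{\bar\alpha+\la\bar\alpha,\gamma\ra},\\
E^+(\alpha,z)E^-(\beta,w)=E^-(\beta,w)E^+(\alpha,z)
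\prod_{p\in\Z_m}(1-\omega^pw/z)^{\la\alpha,\nu^p\beta\ra}.
\end{gathered}
\end{equation}
The first identity follows from \eqref{eq:T}. The second holds because the
commutator of the two exponents is the scalar
$-\sum_{n>0}\sum_p\la\alpha,\nu^p\beta\ra(\omega^pw/z)^n/n$.

For $(a,b)\in\mathcal J$, $\alpha\in Q$ and $c\in\Omega_0$, set
\begin{align*}
\zeta(\alpha)&=2^{\la\alpha,\nu^{m/2}\alpha\ra/2}
 \prod_{0<p<m/2}(1-\omega^p)^{\la\alpha,\nu^p\alpha\ra},\\
\kappa(a,b,c)&=(1-c)^{-\la a,b\ra}\prod_{0<p<m}
 \Bigl(\frac{1-\omega^p}{1-\omega^pc}\Bigr)^{\la a,\nu^pb\ra}.
\end{align*}
The power of $2$ is omitted for odd $m$, we read $0^0$ as $1$, and $\kappa$ is
left undefined when $a=b$ and $c=1$. The \emph{twisted $\Gamma$-vertex
operators} are $Y_{a,a}(1,z)=a(z)$ and, in all other cases, with $\alpha=a-b$,
\begin{align*}
Y_{a,b}(c,z)={}&m^{-1}\zeta(\alpha)\kappa(a,b,c)\,e_\alpha\,
E^-(a,z)E^-(-b,cz)E^+(a,z)E^+(-b,cz)\\
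&\cdot z^{\bar\alpha+\la\alpha,\bar\alpha\ra/2}\,c^{-\bar b+\la b,\bar b\ra/2}.
\end{align*}
Extending $e_{a,b}\mapsto Y_{a,b}$ linearly, we obtain
$Y_x(c,z)=\sum_ny_x(c,n)z^{-n}$ for every $x\in\G$.

\begin{rem}
Our $x(c,n)$ is the element $x_{(n)}\otimes t^nT_c$ of \cite{CTW}. Two
normalizations are as in the formulas of that paper (Lemma 3.2 and
Proposition 2.3 there), though not in its displayed definitions: $h_{(n)}$
carries the factor $m^{-1}$, and $\psi$ pairs the components $x_{(n)}$ and
$x'_{(l)}$.
\end{rem}

If $t\in T_\mu$ and $s\in S_d$, then $y_{a,b}(c,n)(t\otimes s)$ lies in a
finite-dimensional space $\C e_{a-b}t\otimes S_{d'}$ that does not depend on
$c$. Limits in $c$ are taken in these spaces. In particular they commute with
products of operators.

\begin{lem}\label{lem:limit}
Put $\phi(c)=c^{1/2}/(1-c)$ for regular $c$, and $\phi(1)=0$. For $x\in\G$ and
$n\in\Z$, the operator
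\[
y_x(c,n)-m^{-1}\delta_{n,0}\tr(x)\,\phi(c)
\]
is a continuous function of $c\in\Omega_0$.
\end{lem}

\begin{proof}
This is clear from the definition, except for $x=e_{a,a}$ at $c=1$. For
regular $c$,
\[
mY_{a,a}(c,z)=\phi(c)\,f(c)\cdot
E^-(a,z)E^-(-a,cz)E^+(a,z)E^+(-a,cz)\,c^{-\bar a},
\]
where
\[
f(c)=\prod_{0<p<m}
\Bigl(\frac{(1-\omega^p)\,c^{1/2}}{1-\omega^pc}\Bigr)^{\la a,\nu^pa\ra}.
\]
Replacing $p$ by $-p$ shows that $f(c^{-1})=f(c)$. As $f(1)=1$, it follows
that $f(c)=1+O((1-c)^2)$. The operator factor equals $1$ at $c=1$, and its
derivative there is $-m\,a(z)$. Hence
$Y_{a,a}(c,z)=m^{-1}\phi(c)+a(z)+O(1-c)$.
\end{proof}

\section{Three identities}

For $\alpha,\beta\in P$ define
\[
F_{\alpha,\beta}(z,w)=(z-w)^{\la\alpha,\beta\ra}\prod_{0<p<m}
\Bigl(\frac{z-\omega^pw}{1-\omega^p}\Bigr)^{\la\alpha,\nu^p\beta\ra}.
\]
This is multiplicative in $\alpha$ and in $\beta$. Let
$L=(\alpha_1,z_1;\dots;\alpha_k,z_k)$ be a list of vectors $\alpha_i\in P$ and
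variables $z_i$, and suppose that the sum $\alpha=\sum_i\alpha_i$ lies in $Q$.
Put
\[
\Phi(L)=\zeta(\alpha)\,e_\alpha\prod_{i<j}F_{\alpha_i,\alpha_j}(z_i,z_j)
\prod_iE^-(\alpha_i,z_i)\prod_iE^+(\alpha_i,z_i)
\prod_iz_i^{\bar\alpha_i+\la\alpha_i,\bar\alpha_i\ra/2}.
\]
Identities involving $\Phi$ are read on matrix coefficients
$\lambda(\Phi(L)v)$, where $v\in V_T$ and $\lambda$ is a linear form that
vanishes on $T\otimes S_d$ for large $d$. Such a coefficient is
$\prod_{i<j}F_{\alpha_i,\alpha_j}(z_i,z_j)$ times a Laurent polynomial in the
$z_i^{1/2}$.

Since $F_{a,-b}(z,cz)=z^{-\la a,\bar b\ra}\kappa(a,b,c)$, we have
\begin{equation}\label{eq:YPhi}
Y_{a,b}(c,z)=m^{-1}\Phi(a,z;-b,cz)\qquad\text{unless $a=b$ and $c=1$.}
\end{equation}

\begin{prop}\label{prop:rules}
The operators $\Phi$ obey the following rules.
\begin{enumerate}
\item \emph{Exchange.} Interchanging two adjacent entries $(\alpha_i,z_i)$ and
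$(\alpha_{i+1},z_{i+1})$ multiplies $\Phi$ by
$(-1)^{\la\alpha_i,\alpha_{i+1}\ra}$.
\item \emph{Cancellation.} For $b\in\mathcal B$, as $w^{1/2}\to z^{1/2}$,
\[
(1-w/z)\,\Phi(L_1;-b,z;b,w;L_2)\longrightarrow\Phi(L_1;L_2).
\]
\item \emph{Product.} If $L=(\alpha_i,z_i)_i$ and $L'=(\beta_j,w_j)_j$ have
sums $\alpha,\beta\in Q$, then
\[
\Phi(L)\Phi(L')=\varepsilon(\alpha,\beta)\,\Phi(L;L'),
\]
where each $F_{\alpha_i,\beta_j}(z_i,w_j)$ is expanded in increasing powers of
$w_j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have
$F_{\beta,\alpha}(w,z)=(-1)^{\la\alpha,\beta\ra}F_{\alpha,\beta}(z,w)$, because
$\frac{w-\omega^{-p}z}{1-\omega^{-p}}=\frac{z-\omega^pw}{1-\omega^p}$. The
other factors of $\Phi$ do not depend on the order of the list.

(2) At $w=z$ every factor that is multiplicative in $-b$ cancels against its
counterpart for $b$. What remains is
$(1-w/z)F_{-b,b}(z,w)(zw)^{\la b,\bar b\ra/2}$. This tends to $1$, since
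$(1-w/z)F_{-b,b}(z,w)\to z^{-\la b,\bar b\ra}$.

(3) Put $g(\alpha,\beta)=\prod_{0<p<m}(1-\omega^p)^{\la\alpha,\nu^p\beta\ra}$.
By \eqref{eq:reorder}, reordering the operators in $\Phi(L)\Phi(L')$ produces
the factor
\[
\prod_{i,j}\prod_{p\in\Z_m}(z_i-\omega^pw_j)^{\la\alpha_i,\nu^p\beta_j\ra}
=g(\alpha,\beta)\prod_{i,j}F_{\alpha_i,\beta_j}(z_i,w_j).
\]
As $e_\alpha e_\beta=\varepsilon_C(\alpha,\beta)e_{\alpha+\beta}$, it remains
to see that $\zeta(\alpha)\zeta(\beta)g(\alpha,\beta)
=\varepsilon'(\alpha,\beta)\zeta(\alpha+\beta)$. Expanding the exponents in
$\zeta(\alpha+\beta)$ gives
\[
\frac{\zeta(\alpha+\beta)}{\zeta(\alpha)\zeta(\beta)}
=\prod_{0<p\le m/2}(1-\omega^p)^{\la\alpha,\nu^p\beta\ra}
\prod_{-m/2<p<0}(1-\omega^{-p})^{\la\alpha,\nu^p\beta\ra}.
\]
Multiplication by $\varepsilon'(\alpha,\beta)$ turns this into
$g(\alpha,\beta)$, because $-\omega^p(1-\omega^{-p})=1-\omega^p$.
\end{proof}

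\begin{cor}\label{cor:sym}
For $x\in\G$ and $c\in\Omega_0$,
\begin{equation}\label{eq:sym}
Y_{\theta x}(c,z)=Y_x(c,\omega^{-1}z),\qquad
Y_{\tau x}(c^{-1},cz)=-Y_x(c,z).
\end{equation}
Consequently $\rho(x(c,n))=y_x(c,n)$ defines a linear map on the span of the
$x(c,n)$ with $c\in\Omega_0$, and $\rho(u^*)=-\rho(u)$.
\end{cor}

\begin{proof}
Take $x=e_{a,b}$ and $\alpha=a-b$. If $a=b$ and $c=1$, both identities are
immediate from $(\nu a)(n)=\omega^na(n)$. Otherwise the second is
\eqref{eq:YPhi} together with the exchange rule. For the first, note that
$\zeta$, $\kappa$, $\bar a$ and $\bar b$ are unchanged by $\nu$, and that
$E^\pm(\nu h,z)=E^\pm(h,\omega^{-1}z)$. By \eqref{eq:T}, replacing $e_\alpha$
by $\hat\nu(e_\alpha)$ in
$e_\alpha z^{\bar\alpha+\la\alpha,\bar\alpha\ra/2}$ has the same effect as
replacing $z$ by $\omega^{-1}z$. This proves \eqref{eq:sym}.

The first identity shows that $y_x(c,n)$ depends only on $x_{(n)}$, so $\rho$
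is well defined. The second, with \eqref{eq:star}, gives $\rho(u^*)=-\rho(u)$.
\end{proof}

\section{The vertex operator realization}

\subsection{The main theorem}
Put $Q'=\{\alpha\in Q\mid\la\alpha,\alpha\ra=2\}$ and
$Q''=\{a-b\mid(a,b)\in\mathcal J\}$. Let $\Delta=Q'$ if $\Gamma=\{1\}$, and
$\Delta=Q''$ otherwise.

\begin{thm}[Chen--Tan--Wang]\label{thm:main}
Let $(Q,\nu,m,\Gamma)$ satisfy \textup{(A1)--(A5)}, and let $T$ be as in
Section 3.
\begin{enumerate}
\item The Lie algebra $\widehat\G(Q,\nu,m,\Gamma)$ acts on $V_T$ by
\[
\widetilde{e_{a,b}(c,n)}\mapsto y_{a,b}(c,n),\qquad\mathbf c\mapsto1
\qquad\bigl((a,b)\in\mathcal J,\ c\in\Gamma,\ n\in\Z\bigr).
\]
\item If $\Delta$ spans $Q$ over $\Z$, the submodules of $V_T$ are exactly the
spaces $T'\otimes S$ with $T'$ a submodule of $T$. In particular, $V_T$ is
irreducible if and only if $T$ is.
\end{enumerate}
\end{thm}

\begin{rem}
In (2) the action of $\HH_{(0)}$ is part of the module structure of $T$. The
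statement in \cite{CTW} does not say so explicitly, but its applications use
this reading, and the ``only if'' part requires it. For example, let
$Q=\Z(\epsilon_1-\epsilon_2)$, $m=1$ and $T=\C[Q,\varepsilon_C]$. Then $V_T$
is irreducible by (2), while $T$ with its weights forgotten is the regular
module of a Laurent polynomial ring.
\end{rem}

\subsection{Two lemmas}
Let $R$ be a Laurent polynomial in $z_1,z_2$ divided by
$\prod_{\xi\in\Xi}(1-z_2/\xi z_1)$, where $\Xi\subset\C^*$ is a finite set.
Write $\iota_{12}R$ and $\iota_{21}R$ for its expansions in increasing powers
of $z_2$ and of $z_1$, respectively. The \emph{contribution} of the line
$z_2=\xi z_1$ is
\[
R_\xi(z_1)\,\delta(z_2/\xi z_1),\qquad\text{where}\quad
R_\xi(z_1)=\bigl((1-z_2/\xi z_1)R\bigr)\big|_{z_2=\xi z_1}.
\]
It depends only on $R$ and the line, so it may be computed after rescaling
$z_1$ and $z_2$ by constants.

\begin{lem}\label{lem:delta}
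The series $\iota_{12}R-\iota_{21}R$ is the sum of the contributions of the
lines $z_2=\xi z_1$, $\xi\in\Xi$.
\end{lem}

\begin{proof}
The function $R-\sum_\xi R_\xi(z_1)(1-z_2/\xi z_1)^{-1}$ is a Laurent
polynomial, so its two expansions agree. The two expansions of
$(1-z_2/\xi z_1)^{-1}$ differ by $\delta(z_2/\xi z_1)$.
\end{proof}

\begin{lem}\label{lem:generic}
Let $u=x(c_1,n)$ and $v=x'(c_2,l)$, where $c_1$, $c_2$, $c_1c_2$ and
$c_1c_2^{-1}$ are regular. Then $[\rho(u),\rho(v)]=\rho([u,\tilde v])$.
\end{lem}

\begin{proof}
By linearity take $x=e_{a,b}$ and $x'=e_{a',b'}$. Put $\alpha=a-b$,
$\beta=a'-b'$, $\bu=x[c_1,z_1]$, $\bv=x'[c_2,z_2]$, and
\[
R=m^{-2}\varepsilon(\alpha,\beta)\,\Phi(a,z_1;-b,c_1z_1;a',z_2;-b',c_2z_2).
\]
Only integral powers of $z_1,z_2$ occur in $R$, because
$\la\alpha,\bar\alpha\ra$ and $\la\beta,\bar\beta\ra$ are even. By
\eqref{eq:YPhi} and the product rule, $\rho(\bu)\rho(\bv)=\iota_{12}R$. Moving
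the last two entries of the list to the front multiplies $\Phi$ by
$(-1)^{\la\alpha,\beta\ra}$. So \eqref{eq:eps} and the product rule also give
$\rho(\bv)\rho(\bu)=\iota_{21}R$.

Away from $z_1z_2=0$, the poles of $R$ come from the four factors $F$ that
involve both $z_1$ and $z_2$. They lie on four families of lines, indexed by
$r\in\Z_m$:
\begin{equation}\label{eq:lines}
\omega^rz_2=c_1z_1,\qquad\omega^rz_2=z_1,\qquad
\omega^rc_2z_2=c_1z_1,\qquad\omega^rc_2z_2=z_1 .
\end{equation}
By hypothesis these $4m$ lines are distinct. Inner products of elements of
$\mathcal B$ are $0$ or $\pm1$, so every pole is simple. By Lemma
\ref{lem:delta}, $[\rho(\bu),\rho(\bv)]$ is the sum of the contributions of
these lines.

\emph{One line.} The only factor of $R$ that can be singular on $z_2=c_1z_1$
is $(c_1z_1-z_2)^{-\la b,a'\ra}$. If $a'\ne b$, there is no pole, and $xx'=0$.
If $a'=b$, the cancellation rule gives
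\[
R_{c_1}(z_1)=m^{-2}\varepsilon(\alpha,\beta)\,\Phi(a,z_1;-b',c_1c_2z_1).
\]
In either case the line contributes
$m^{-1}Y_{xx'}(c_1c_2,z_1)\,\delta(z_2/c_1z_1)$.

\emph{One family.} The function $R$ is determined by its expansion
$\rho(\bu)\rho(\bv)$. By \eqref{eq:sym}, it is therefore unchanged when
$(x',z_2)$ is replaced by $(\theta^rx',\omega^rz_2)$. Hence the line
$\omega^rz_2=c_1z_1$ contributes
$m^{-1}Y_{x\theta^r(x')}(c_1c_2,z_1)\,\delta(\omega^rz_2/c_1z_1)$. By
\eqref{eq:prod}, the first family in \eqref{eq:lines} contributes
$\rho(\bu\bv)$.

\emph{All four families.} The series $-\bu^*=(-\tau x)[c_1^{-1},c_1z_1]$ has
the same form as $\bu$, and the same image under $\rho$. The same holds for
$-\bv^*$ and $\bv$. So the pairs $(-\bu^*,\bv)$, $(\bu,-\bv^*)$ and
$(-\bu^*,-\bv^*)$ satisfy the regularity hypothesis and give the same $R$.
Their first families are the second, third and fourth families in
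\eqref{eq:lines}. Adding the four contributions, we find
\[
[\rho(\bu),\rho(\bv)]=\rho(\bu\bv-\bu^*\bv-\bu\bv^*+\bu^*\bv^*),
\]
that is, $[\rho(u),\rho(v)]=\rho(u\tilde v)-\rho(u^*\tilde v)$. Finally,
$(u^*\tilde v)^*=-\tilde vu$, so $\rho(u^*\tilde v)=\rho(\tilde vu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(1) Since $\rho(u)=\frac12\rho(\tilde u)$, the assignment
$\tilde u\mapsto\rho(u)$ is well defined and linear. By \eqref{eq:bracket} we
must show that
\begin{equation}\label{eq:goal}
[\rho(u),\rho(v)]=\rho([u,\tilde v])+2\psi(u,\tilde v)
\end{equation}
for $u=x(c_1,n)$ and $v=x'(c_2,l)$, where $c_1,c_2\in\Gamma$, $x\in\G_{(n)}$
and $x'\in\G_{(l)}$.

For $q\in\Omega$ put $d_1=c_1q^2$, $d_2=c_2q$, $u_q=x(d_1,n)$ and
$v_q=x'(d_2,l)$. If $q\ne1$ is close to $1$, then $d_1$, $d_2$, $d_1d_2$ and
$d_1d_2^{-1}$ are regular, because $\Gamma\subset\Omega_0$. Lemma
\ref{lem:generic} gives
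\begin{equation}\label{eq:q}
[\rho(u_q),\rho(v_q)]=\rho([u_q,v_q])-\rho([u_q,v_q^*]).
\end{equation}
Let $q\to1$. Scalars drop out of a commutator, so by Lemma \ref{lem:limit} the
left side tends to $[\rho(u),\rho(v)]$. On the right, with $d=d_1d_2$,
\[
[u_q,v_q]=(d_1^l\,xx'-d_2^n\,x'x)(d,n+l).
\]
By Lemma \ref{lem:limit}, $\rho([u_q,v_q])$ is a continuous function of $q$
plus the scalar
\[
m^{-1}\delta_{n+l,0}\tr(xx')\,d_1^l\,(1-d^n)\,\phi(d).
\]
If $c_1c_2\ne1$, this scalar is continuous at $q=1$, and $\psi(u,v)=0$. If
$c_1c_2=1$, it vanishes at $q=1$, but its limit is $2\psi(u,v)$, since
$(1-d^n)\phi(d)\to n$ as $d\to1$. Thus
\[
\rho([u_q,v_q])\longrightarrow\rho([u,v])+2\psi(u,v).
\]
The same computation applies to $v_q^*=d_2^{-l}(\tau x')(d_2^{-1},l)$ in place
of $v_q$. So the limit of \eqref{eq:q} is \eqref{eq:goal}.

(2) If $T'$ is a submodule of $T$, then $T'\otimes S$ is visibly stable under
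all $y_{a,b}(c,n)$. Conversely, let $W$ be a submodule of $V_T$, and put
$T'=\{t\in T\mid t\otimes1\in W\}$. Since $Y_{a,a}(1,z)=a(z)$, the space $W$
is stable under every $h(n)$. Hence $T'$ is spanned by weight vectors, and
$T'\otimes S\subset W$.

The form pairs $\HH_{(n)}$ nondegenerately with $\HH_{(-n)}$, so the $h(n)$
with $n>0$ supply all partial derivatives on $S$. Write an element of $W$ as
$\sum_it_i\otimes s_i$, where the $s_i$ are distinct monomials and $s_1$ has
maximal degree. Applying the monomial in the partial derivatives that
corresponds to $s_1$ gives $t_1\in T'$. Subtracting $t_1\otimes s_1$ and
repeating, we obtain $W=T'\otimes S$.

Let $0\ne\alpha=a-b\in\Delta$. There is $c\in\Gamma$ with $\kappa(a,b,c)\ne0$:
take $c=1$ if $\la a,b\ra=0$, and any $c\ne1$ if $a=-b$, a case that occurs
only when $\Gamma\ne\{1\}$. For a weight vector $t\in T'$, the component of
$Y_{a,b}(c,z)(t\otimes1)$ in $T\otimes S_0$ is $e_\alpha t\otimes1$ times a
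nonzero monomial in $z$. Hence $e_\alpha T'\subset T'$. Since $\Delta=-\Delta$
spans $Q$, these $e_\alpha$ generate $\C[Q,\varepsilon_C]$. So $T'$ is a
submodule of $T$. \qed

\section{Applications}

Theorem \ref{thm:main} yields the realizations listed in the introduction,
through the identifications of Lie algebras made in \cite[Section 6]{CTW}. For
$\Gamma=\{1\}$ it gives the twisted construction of \cite{L} for the lattices
considered here, which is thus a consequence of the proof and not an input.

The argument also works under weaker hypotheses. Roots of unity were already
allowed in special cases, for instance in \cite{CGJT}.

\begin{cor}
Let $(Q,\nu,m)$ satisfy \textup{(A2)--(A5)}, and let $\Gamma$ be a subgroup of
$\C^*$ containing neither $-1$ nor an $m$-th root of unity other than $1$.
Then $\Gamma$ admits a multiplicative choice of square roots, and Theorem
\ref{thm:main} holds for any such choice. Moreover, $T$ may have weights
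$\gamma_{(0)}$ with $\gamma\in P$.
\end{cor}

\begin{proof}
As $-1\notin\Gamma$, the rule $c^2\mapsto c$ is a well-defined homomorphism
from the subgroup of squares of $\Gamma$ to $\C^*$. Since $\C^*$ is divisible,
it extends to a homomorphism $\sigma$ on $\Gamma$, and
$\sigma(c)^2=\sigma(c^2)=c$. Any such choice of square roots embeds $\Gamma$
in $\Omega$ with image in $\Omega_0$, and (A1) was used for nothing else. The
restriction on the weights served only to make the eigenvalues of $\bar\alpha$
integral for $\alpha\in P$, and this remains true.
\end{proof}

\begin{thebibliography}{DJKM}

\bibitem[BGT]{BGT} S. Berman, Y. Gao and S. Tan, A unified view of some vertex
operator constructions, \emph{Israel J. Math.} \textbf{134} (2003), 29--60.

\bibitem[BS]{BS} S. Berman and J. Szmigielski, Principal realization for
extended affine Lie algebra of type $\mathfrak{sl}_2$ with coordinates in a
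simple quantum torus with two variables, \emph{Contemp. Math.} \textbf{248}
(1999), 39--67.

\bibitem[CGJT]{CGJT} F. Chen, Y. Gao, N. Jing and S. Tan, Twisted vertex
operators and unitary Lie algebras, \emph{Canad. J. Math.} \textbf{67} (2015),
573--596; arXiv:1403.4571.

\bibitem[CTW]{CTW} F. Chen, S. Tan and Q. Wang, Twisted $\Gamma$-Lie algebras
and their vertex operator representations, arXiv:1310.4985.

\bibitem[DJKM]{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa,
Transformation groups for soliton equations, in \emph{Nonlinear Integrable
Systems: Classical Theory and Quantum Theory}, World Scientific, 1983, 39--119.

\bibitem[FK]{FK} I. Frenkel and V. Kac, Basic representations of affine Lie
algebras and dual resonance models, \emph{Invent. Math.} \textbf{62} (1980),
23--66.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex
Operator Algebras and the Monster}, Academic Press, 1988.

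\bibitem[G1]{G1} Y. Gao, Vertex operators arising from the homogeneous
realization for $\widehat{\mathfrak{gl}}_N$, \emph{Comm. Math. Phys.}
\textbf{211} (2000), 745--777.

\bibitem[G2]{G2} Y. Gao, Representations of extended affine Lie algebras
coordinatized by certain quantum tori, \emph{Compositio Math.} \textbf{123}
(2000), 1--25.

\bibitem[GL]{GL} M. Golenishcheva-Kutuzova and D. Lebedev, Vertex operator
representation of some quantum tori Lie algebras, \emph{Comm. Math. Phys.}
\textbf{148} (1992), 403--416.

\bibitem[KP]{KP} V. Kac and D. Peterson, 112 constructions of the basic
representation of the loop group of $E_8$, in \emph{Symposium on Anomalies,
Geometry, Topology}, World Scientific, 1985, 276--298.

\bibitem[KL]{KL} F. ten Kroode and J. van de Leur, Bosonic and fermionic
realizations of the affine algebra $\widehat{so}_{2n}$, \emph{Comm. Algebra}
\textbf{20} (1992), 3119--3162.

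\bibitem[L]{L} J. Lepowsky, Calculus of twisted vertex operators, \emph{Proc.
Nat. Acad. Sci. U.S.A.} \textbf{82} (1985), 8295--8299.

\bibitem[LW]{LW} J. Lepowsky and R. Wilson, Construction of the affine Lie
algebra $A_1^{(1)}$, \emph{Comm. Math. Phys.} \textbf{62} (1978), 43--53.

\bibitem[Li]{Li} H. Li, A new construction of vertex algebras and quasi
modules for vertex algebras, \emph{Adv. Math.} \textbf{202} (2006), 232--286.

\bibitem[LTW]{LTW} H. Li, S. Tan and Q. Wang, Trigonometric Lie algebras,
affine Lie algebras, and vertex algebras, arXiv:1808.04587.

\bibitem[S]{S} G. Segal, Unitary representations of some infinite dimensional
groups, \emph{Comm. Math. Phys.} \textbf{80} (1981), 301--342.

\end{thebibliography}

\end{document}
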